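# A short proof of the principal value formula for higher order ultraspherical Riesz transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betancor, Fariña, Rodríguez-Mesa and Testoni proved that, on every Muckenhoupt weighted $L^p$ space, the ultraspherical Riesz transform of order $k$ is a principal value integral plus a multiple of the identity. We give a short proof that treats all orders at once. One substitution writes the ultraspherical Poisson kernel as the Poisson kernel of the circle times a holomorphic factor. Cauchy's inequality then reduces the theorem to the classical conjugate function.

## 1. The theorem and earlier proofs

Fix $\lambda>0$ and an integer $k\ge1$. Let $I=(0,\pi)$, and put
$$
dm(\theta)=(\sin\theta)^{2\lambda}d\theta,\qquad d\tau(t)=\frac{t^{k-1}}{\Gamma(k)}\,dt,\qquad \gamma_k=\cos\frac{k\pi}2,\qquad \beta_k=\sin\frac{k\pi}2 .
$$
Thus $\gamma_k=0$ for odd $k$, and $\gamma_k=(-1)^{k/2}$ for even $k$.

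The ultraspherical polynomials $P_n^\lambda(\cos\theta)$, $n\geq0$, form an orthogonal basis of $L^2(m)$. They are eigenfunctions of
$$L=-\partial_\theta^2-2\lambda\cot\theta\,\partial_\theta+\lambda^2,$$
with eigenvalues $(n+\lambda)^2$. The kernel of $e^{-t\sqrt L}$ with respect to $m$ is given by the classical formula [10, (2.12)]
$$
P_t(\theta,\varphi)=\frac{\lambda}{\pi}\int_0^\pi\frac{r^\lambda(1-r^2)(\sin u)^{2\lambda-1}\,du}{\bigl(1-2r(\cos\theta\cos\varphi+\sin\theta\sin\varphi\cos u)+r^2\bigr)^{\lambda+1}},\qquad r=e^{-t}. \tag{1}
$$

The Riesz transform of order $k$ and its kernel are
$$
R^kf=\partial_\theta^kL^{-k/2}f,\qquad K(\theta,\varphi)=\int_0^\infty\partial_\theta^kP_t(\theta,\varphi)\,d\tau(t)\quad(\theta\ne\varphi).
$$
Initially $f$ is a *nice* function. This may mean either a polynomial in $\cos\theta$ or an element of $C_c^\infty(I)$; the proof covers both conventions.

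Let $A_p(m)$ be the Muckenhoupt class defined by $m$-averages over subintervals of $I$. For $w\in A_p(m)$, the operator $R^k$ extends boundedly to $L^p(w\,dm)$ if $1<p<\infty$, and from $L^1(w\,dm)$ to $L^{1,\infty}(w\,dm)$ if $p=1$ [2]. The following theorem concerns this extension.

**Theorem 1** ([1, Theorem 1.1]). *Let $1\le p<\infty$, $w\in A_p(m)$ and $f\in L^p(w\,dm)$. Then, for almost every $\theta\in I$,*
$$
R^kf(\theta)=\gamma_kf(\theta)+\lim_{\varepsilon\to0^+}\int_{\varphi\in I,\ |\theta-\varphi|>\varepsilon}K(\theta,\varphi)f(\varphi)\,dm(\varphi). \tag{2}
$$

We also recover the refinement from [5] that, for even $k$, the integral over all of $I$ converges absolutely for almost every $\theta$.

### Earlier proofs

The case $k=1$ goes back to Buraczewski, Martínez, Torrea and Urban [3]. The proof for all $k$ in [1] expands the derivatives of (1) by Faà di Bruno's formula. It compares $K$ with a kernel on the circle through a long series of estimates, and obtains $\gamma_k$ from a combinatorial sum.

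The simplest earlier proof that I know is due to Castro, Nowak and Szarek [5]. It covers all Jacobi expansions, a generality not attempted here. It has three main parts:

1. estimates for all derivatives of the Poisson kernel;
2. a reduction to $k=1$, using the differential equation and differentiation of potential integrals;
3. the cancellation identity $\mathrm{p.v.}\int K(\theta,\varphi)\,dm(\varphi)=0$ for $k=1$, whose proof the authors describe as "rather long and technical".

For the weighted spaces, both papers also rely on the separate theorem that $R^k$ is a Calderón–Zygmund operator [2, 12, 13].

### What is new

The contribution is the proof in Sections 2–4. As in [1], we compare with the circle. However, we make the comparison *before differentiating*, on a complex disc. That comparison does not involve $k$, and Cauchy's inequality turns it into the required estimate for every order.

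No derivative of (1) is computed. There is no reduction to $k=1$, no cancellation lemma, and no use of Calderón–Zygmund or maximal estimates for $R^k$.

Apart from (1) and textbook analysis, the proof uses only the following classical facts [14, Chapters IV and VII].

**(H)** *For $g\in L^1(\mathbb T)$, the conjugate function*
$$
Hg(\theta)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{\mathbb T}\cot\frac{\theta-\varphi}2\,g(\varphi)\,d\varphi
$$
*exists almost everywhere. The operator $H$ is of weak type $(1,1)$, and on $L^2(\mathbb T)$ it has Fourier multiplier $-i\operatorname{sgn}n$.*

Section 5 is a supplement. It shows that the same estimates reprove the existence of the bounded extension quoted above. They also give the variation and oscillation theorem of [1].

Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\lambda$ and $k$.

## 2. Factoring the Poisson kernel

For $t>0$ write $D(x)=\cosh t-\cos x$ and $D_\pm=D(\theta\pm\varphi)$. The Poisson kernel of the circle is
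$$
p_t(x)=\frac1{2\pi}\sum_{n\in\mathbb Z}e^{-t|n|}e^{inx}=\frac{\sinh t}{2\pi D(x)} .
$$

Substitute $v=\tan^2(u/2)$ in (1). The expression raised to the power $\lambda+1$ becomes $2r(D_-+D_+v)/(1+v)$. Moreover,
$$
1-r^2=2r\sinh t,\qquad (\sin u)^{2\lambda-1}du=2^{2\lambda-1}v^{\lambda-1}(1+v)^{-2\lambda}dv .
$$
Hence
$$
P_t(\theta,\varphi)=\frac{2^\lambda\lambda\sinh t}{2\pi}\int_0^\infty\frac{v^{\lambda-1}(1+v)^{1-\lambda}}{(D_-+D_+v)^{\lambda+1}}\,dv .
$$
Rescaling by $v=yD_-/D_+$ gives
$$
P_t(\theta,\varphi)=p_t(\theta-\varphi)\Bigl(\frac2{D_+}\Bigr)^{\lambda}G\Bigl(\frac{D_-}{D_+}\Bigr), \tag{3}
$$
where
$$
G(z)=\int_0^\infty(1+zy)^{1-\lambda}\,d\nu(y),\qquad d\nu(y)=\frac{\lambda y^{\lambda-1}}{(1+y)^{\lambda+1}}\,dy .
$$
This is a form of the known hypergeometric expression for $P_t$; see, for example, [9, §4]. All complex powers below are principal powers.

The measure $\nu$ has total mass $1$, because its density is the derivative of $(y/(1+y))^\lambda$. Let $a=\max(\frac12,1-\lambda)$. Since $a<1$, we have $\int y^a\,d\nu<\infty$. Also
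$$
|(1+\xi)^{1-\lambda}-1|\lesssim|\xi|^a\qquad(\operatorname{Re}\xi\ge0).
$$
Indeed, the left side is $O(|\xi|)$ for $|\xi|\le1$, and it is at most $1+(2|\xi|)^a$ for $|\xi|\ge1$. Taking $\xi=zy$ and integrating, we find that $G$ is holomorphic for $\operatorname{Re}z>0$ and that
$$
|G(z)-1|\lesssim|z|^{1/2}\qquad(\operatorname{Re}z>0,\ |z|\le3). \tag{4}
$$

## 3. The comparison estimate

For $\theta,\varphi\in I$ put
$$
s=\sin\theta,\qquad \Delta_t(\theta,\varphi)=s^{2\lambda}\,\partial_\theta^kP_t(\theta,\varphi)-p_t^{(k)}(\theta-\varphi).
$$

**Lemma 2.** *Let $0<t\le1$ and $\rho=\sqrt{D_-}$. Then $\rho\asymp t+|\theta-\varphi|$, and*
$$
|\Delta_t(\theta,\varphi)|\lesssim\frac1{\rho^k(s+\rho)},\qquad |\partial_\theta^kP_t(\theta,\varphi)|\lesssim\frac1{\rho^{k+2\lambda+1}} .
$$

*Proof.* The size of $\rho$ follows from $D_-=2\sinh^2\frac t2+2\sin^2\frac{\theta-\varphi}2$. Note also that $\rho<2$ and
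$$D_+=\rho^2+2\sin\theta\sin\varphi\ge\rho^2.$$

Fix $t,\theta,\varphi$, and hence $s$ and $\rho$. Let $h$ range over the complex disc $|h|\le\rho/4$. For $x=\theta\pm\varphi$ we have $|h|\le\frac14\sqrt{D(x)}$ and $\sin^2x\le2D(x)$. Taylor's formula therefore gives
$$
|D(x+h)-D(x)|\le|\sin x|\,|h|+|h|^2\le\Bigl(\frac{\sqrt2}4+\frac1{16}\Bigr)D(x)<\frac12D(x).
$$
So the numbers $D_\pm^h=D(\theta+h\pm\varphi)$ satisfy
$$
\tfrac12D_\pm<|D_\pm^h|<\tfrac32D_\pm,\qquad |\arg D_\pm^h|<\pi/6 .
$$
In particular, $z=D_-^h/D_+^h$ lies in the range of (4).

By (3), the function $h\mapsto P_t(\theta+h,\varphi)$ continues holomorphically from small real $h$ to the whole disc, with
$$
s^{2\lambda}P_t(\theta+h,\varphi)=p_t(\theta+h-\varphi)\,A(h),\qquad A(h)=\Bigl(\frac{2s^2}{D_+^h}\Bigr)^\lambda G(z).
$$
On the disc,
$$
|p_t(\theta+h-\varphi)|\lesssim\frac t{\rho^2}\lesssim\frac1\rho,\qquad |A(h)|\lesssim\Bigl(\frac s\rho\Bigr)^{2\lambda}. \tag{5}
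$$

Both $\sin(\theta+h)$ and $\sin\varphi$ equal $s+O(\rho)$. Hence
$$
D_+^h=D_-^h+2\sin(\theta+h)\sin\varphi=2s^2+O(s\rho+\rho^2).
$$
Choose a sufficiently small constant $c>0$. If $\rho\le cs$, it follows that $2s^2/D_+^h=1+O(\rho/s)$ and $|z|\lesssim\rho^2/s^2$. Then (4) gives $A(h)=1+O(\rho/s)$. If $\rho>cs$, then (5) gives $A(h)=O(1)$. In both cases,
$$|A(h)-1|\lesssim\frac{\rho}{s+\rho}.$$

Together with (5), this shows that throughout the disc
$$
|s^{2\lambda}P_t(\theta+h,\varphi)-p_t(\theta+h-\varphi)|\lesssim\frac1{s+\rho},\qquad |P_t(\theta+h,\varphi)|\lesssim\frac1{\rho^{2\lambda+1}} .
$$
Cauchy's inequality for the $k$-th derivative at $h=0$ proves the lemma. $\square$

For $t\ge\delta>0$, the denominator in (1) is bounded away from zero. Consequently,
$$
|\partial_\theta^jP_t(\theta,\varphi)|\le C_{\lambda,j,\delta}\,e^{-\lambda t}\qquad(j\ge0,\ t\ge\delta). \tag{6}
$$
The Fourier series of $p_t$ gives $|p_t^{(k)}|\lesssim e^{-t}$ for $t\ge1$. These bounds and Lemma 2 yield the estimate on which the proof rests:
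$$
\int_0^\infty|\Delta_t(\theta,\varphi)|\,d\tau(t)\lesssim1+\int_0^1\frac{dt}{(t+|\theta-\varphi|)(t+s)}\lesssim\frac1s\log\Bigl(2+\frac s{|\theta-\varphi|}\Bigr). \tag{7}
$$
For the last inequality, split the integral at $t=s$.

## 4. Proof of Theorem 1

### Step 1. The circle

Let $F(z)=1/(e^z-1)$. Then $p_t(x)=\frac1{2\pi}+\frac1\pi\operatorname{Re}F(t-ix)$, so
$$p_t^{(k)}(x)=\frac1\pi\operatorname{Re}\bigl[(-i)^kF^{(k)}(t-ix)\bigr].$$
For $0<|x|\le\pi$, repeated integration by parts gives $\int_0^\infty F^{(k)}(t-ix)\,d\tau(t)=(-1)^kF(-ix)$. Since $F(-ix)=-\frac12+\frac i2\cot\frac x2$, we obtain
$$
\kappa(x):=\int_0^\infty p_t^{(k)}(x)\,d\tau(t)=-\frac1{2\pi}\Bigl(\gamma_k+\beta_k\cot\frac x2\Bigr). \tag{8}
$$

For $g\in L^1(\mathbb T)$ define
$$
Tg=\gamma_kg+\mathrm{p.v.}\,\kappa*g=\gamma_k\Bigl(g-\frac1{2\pi}\int_{\mathbb T}g\Bigr)-\beta_kHg,
$$
where convolution is taken with respect to $d\varphi$. By (H), $Tg$ exists almost everywhere and $T$ is of weak type $(1,1)$. Its multiplier on $L^2(\mathbb T)$ is $0$ at $n=0$, and is $\gamma_k+i\beta_k\operatorname{sgn}n=(i\operatorname{sgn}n)^k$ for $n\neq0$.

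For $\delta>0$ let $T_\delta g=\int_\delta^\infty p_t^{(k)}*g\,d\tau(t)$. Its multiplier is $0$ at $n=0$, and otherwise equals
$$(in)^k\int_\delta^\infty e^{-t|n|}\,d\tau(t).$$
This has modulus at most $1$ and tends to $(i\operatorname{sgn}n)^k$ as $\delta\to0$. By Parseval's identity,
$$
T_\delta g\to Tg\quad\text{in }L^2(\mathbb T)\qquad\text{for every }g\in L^2(\mathbb T). \tag{9}
$$

### Step 2. The principal value exists on $L^1(m)$

Given $f\in L^1(m)$, let $g=f\sin^{2\lambda}$ on $I$, and $g=0$ on the rest of $\mathbb T$. Then $\|g\|_{L^1(\mathbb T)}=\|f\|_{L^1(m)}$. Since the logarithm is locally integrable, (7) gives
$$
\int_I\int_I\int_0^\infty\sin\theta\,|\Delta_t(\theta,\varphi)g(\varphi)|\,d\tau(t)\,d\varphi\,d\theta\lesssim\|f\|_{L^1(m)}. \tag{10}
$$
For $\delta\ge0$ put
$$
E_\delta g(\theta)=\int_I\int_\delta^\infty\Delta_t(\theta,\varphi)g(\varphi)\,d\tau(t)\,d\varphi .
$$
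By (10), this integral converges absolutely for almost every $\theta$. By dominated convergence, $E_\delta g\to E_0g$ in $L^1_{\rm loc}(I)$ as $\delta\to0$.

Denote the right side of (2) by $Sf(\theta)$. The definition of $\Delta_t$ gives
$$
(\sin\theta)^{2\lambda}K(\theta,\varphi)=\kappa(\theta-\varphi)+\int_0^\infty\Delta_t(\theta,\varphi)\,d\tau(t). \tag{11}
$$
For $\theta,\varphi\in I$, the distance on the circle is $|\theta-\varphi|$, so the truncations in (2) and (H) agree. Therefore $Sf$ exists almost everywhere, and
$$
(\sin\theta)^{2\lambda}Sf(\theta)=Tg(\theta)+E_0g(\theta). \tag{12}
$$
The weak type of $T$ and (10) now imply that
$$
f_j\to f\text{ in }L^1(m)\quad\Longrightarrow\quad Sf_j\to Sf\text{ in measure on }I. \tag{13}
$$
If $k$ is even, then $\kappa$ is constant. In that case $\int_I|K(\theta,\varphi)f(\varphi)|\,dm(\varphi)<\infty$ for almost every $\theta$.

### Step 3. Identification with $R^k$

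Let $f\in L^2(m)$, so that $g\in L^2(\mathbb T)$. Put
$$u_\delta=\int_\delta^\infty e^{-t\sqrt L}f\,d\tau(t).$$
Since $\int_0^\infty e^{-t(n+\lambda)}d\tau(t)=(n+\lambda)^{-k}$, Parseval's identity gives $u_\delta\to L^{-k/2}f$ in $L^2(m)$.

By (6), we may differentiate $u_\delta$ under the integral sign. Using (9) and Step 2, we get
$$
u_\delta^{(k)}=\frac{T_\delta g+E_\delta g}{\sin^{2\lambda}}\ \longrightarrow\ \frac{Tg+E_0g}{\sin^{2\lambda}}=Sf\qquad\text{in }L^1_{\rm loc}(I).
$$
Thus $\partial_\theta^kL^{-k/2}f=Sf$ as distributions on $I$. In particular, $R^kf=Sf$ almost everywhere for every nice $f$.

### Step 4. Weights

Let $w\in A_p(m)$. Then $w^{-1/(p-1)}\in L^1(m)$ if $p>1$, and $w^{-1}\in L^\infty$ if $p=1$. By Hölder's inequality, $L^p(w\,dm)$ embeds continuously in $L^1(m)$.

Given $f\in L^p(w\,dm)$, choose nice functions $f_j\to f$ in that space. By (13), $Sf_j\to Sf$ in measure. By the definition of the extension, $R^kf_j\to R^kf$ in $w\,dm$-measure. Along a subsequence, both convergences hold almost everywhere. Since $R^kf_j=Sf_j$ by Step 3, we conclude that $R^kf=Sf$ almost everywhere. This is (2). $\blacksquare$

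## 5. Supplement: boundedness, variation and oscillation

Let $K_\varepsilon f$ denote the truncated integral in (2). For a family $(a_\varepsilon)_{\varepsilon>0}$, let $N(a_\varepsilon)$ be one of the seminorms
$$
\sup_\varepsilon|a_\varepsilon|,\qquad
\sup_{\varepsilon_i\downarrow0}\Bigl(\sum_i|a_{\varepsilon_{i+1}}-a_{\varepsilon_i}|^q\Bigr)^{1/q},\qquad
\Bigl(\sum_i\sup_{t_{i+1}\le\varepsilon<\varepsilon'<t_i}|a_\varepsilon-a_{\varepsilon'}|^2\Bigr)^{1/2}.
$$
These are the supremum, the $q$-variation for a fixed $q>2$, and the oscillation for a fixed sequence $t_i\downarrow0$.

On the line, put $\mathcal H_\varepsilon f(x)=\int_{|x-y|>\varepsilon}f(y)(x-y)^{-1}dy$. The operator $f\mapsto N(\mathcal H_\varepsilon f)$ is bounded on $L^p(\mathbb R,w)$ for $1<p<\infty$, and is of weak type for $p=1$, in each of these cases:

- the supremum, with $w\in A_p(\mathbb R)$ [6];
- the $q$-variation, with $w\in A_p(\mathbb R)$ [8];
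- the oscillation, with $w=1$ [4].

We also use Muckenhoupt's theorem [11]: the uncentred maximal operator $M$ of $(I,m)$ has the same strong and weak bounds for $w\in A_p(m)$. The change of variable $x=m((0,\theta))$ reduces this to the case of Lebesgue measure.

**Theorem 3.** *Let $w\in A_p(m)$, with $w=1$ in the case of the oscillation. Then $f\mapsto N(K_\varepsilon f)$ is bounded on $L^p(w\,dm)$ if $1<p<\infty$, and from $L^1(w\,dm)$ to $L^{1,\infty}(w\,dm)$ if $p=1$.*

This contains [1, Theorem 1.2], which is the unweighted statement for variation and oscillation. Moreover, $|Sf|\le|f|+\sup_\varepsilon|K_\varepsilon f|$. So Step 3 and Theorem 3 show directly that $S$ is the bounded extension of $R^k$, without appeal to [2].

*Proof.* We use the standard splitting into a local Hilbert transform and Hardy operators; compare [1, 10]. Since $K(\pi-\theta,\pi-\varphi)=(-1)^kK(\theta,\varphi)$, it suffices to consider $0<\theta\le\pi/2$. For $j\ge1$ put
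$$
\ell_j=2^{-j}\pi,\qquad I_j=(\ell_j/2,\ell_j],\qquad J_j=(\ell_j/4,3\ell_j/2),
$$
and let $\theta\in I_j$.

If $\varphi\in J_j$, then $\sin\theta\asymp\sin\varphi\asymp\ell_j$ and $(\sin\varphi/\sin\theta)^{2\lambda}=1+O(|\theta-\varphi|/\ell_j)$. By (7), (8) and (11),
$$
K(\theta,\varphi)(\sin\varphi)^{2\lambda}=-\frac{\beta_k}{\pi(\theta-\varphi)}+O\Bigl(\frac1{\ell_j}\log\Bigl(2+\frac{\ell_j}{|\theta-\varphi|}\Bigr)\Bigr).
$$
The error bound decreases with $|\theta-\varphi|$ and has integral $O(1)$ over $|\theta-\varphi|\le2\ell_j$. On $J_j$ we have $dm\asymp\ell_j^{2\lambda}d\varphi$. Hence the integral of the error against $|f|\,d\varphi$ over $J_j$ is $O(Mf(\theta))$.

If $\varphi\notin J_j$, the second estimate of Lemma 2 and (6) give
$$
|K(\theta,\varphi)|\lesssim|\theta-\varphi|^{-2\lambda-1}\lesssim\max(\theta,\varphi)^{-2\lambda-1}.
$$
The last expression is the kernel of $B+B^*$, where
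$$Bf(\theta)=\theta^{-2\lambda-1}\int_0^\theta f\,dm$$
and $B^*$ is its adjoint with respect to $m$. Since $m((0,\theta))\le\theta^{2\lambda+1}$, we have $B|f|\le Mf$.

Each of the three seminorms satisfies $N\bigl(\int_{|\theta-\varphi|>\varepsilon}\Phi\,d\varphi\bigr)\le\int|\Phi|\,d\varphi$. Therefore
$$
N(K_\varepsilon f)\lesssim N\bigl(\mathcal H_\varepsilon(f\mathbf 1_{J_j})\bigr)+Mf+B^*|f|\qquad\text{on }I_j. \tag{14}
$$

The term $Mf$ has the required bounds by Muckenhoupt's theorem. For $p>1$, the weight $w^{1-p'}$ belongs to $A_{p'}(m)$. Thus $B$ is bounded on $L^{p'}(w^{1-p'}dm)$, and by duality $B^*$ is bounded on $L^p(w\,dm)$. For $p=1$, the inequality $Bw\le Mw\le C_ww$ gives
$$\int_I (B^*|f|)\,w\,dm=\int_I|f|\,Bw\,dm\le C_w\int_I|f|\,w\,dm.$$

It remains to treat the first term in (14). On $J_j$, the weight $w$ satisfies the $A_p$ condition for Lebesgue measure, uniformly in $j$. Repeated reflection in the endpoints extends it to a weight in $A_p(\mathbb R)$ with a comparable constant. Indeed, an interval shorter than $J_j$ folds at most two-to-one onto a subinterval of $J_j$, while averages over longer intervals are comparable to averages over $J_j$.

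Apply the inequality on $\mathbb R$ to $f\mathbf 1_{J_j}$ with this weight. Then sum over $j$ the $p$-th powers of the norms, or the measures of the level sets when $p=1$. The intervals $J_j$ have bounded overlap, so the required bound follows. $\blacksquare$

The elementary properties of $A_p$ weights used above can be found in [7].
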